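\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title{A dimension count for Mironov's rank two commuting differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\sc Abstract. }
Two theorems of Mironov give self-adjoint fourth order operators with trigonometric, elliptic and rapidly decaying
coefficients which commute with operators of order $4g+2$. We deduce both theorems from one dimension count.
The proof is self-contained and uses no Baker--Akhiezer functions, no auxiliary fifth order equation and no recurrence relations.
\end{quote}

\section{Introduction}

Commuting ordinary differential operators of rank one can be written in terms of theta-functions. In rank two no general formula
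of this kind is known, and explicit examples are much harder to find. J.~Dixmier \cite{Dix} discovered that
$(\partial_x^2+x^3+h)^2+2x$ commutes with an operator of order six. A.E.~Mironov \cite{M1} extended this example to every genus,
and in \cite{M2} he found two families with non-polynomial coefficients. Our purpose is to give a simple common proof of
the two main theorems of \cite{M2}. Below $g$ is a nonnegative integer and the other constants are complex numbers.

\begin{theorem}[Mironov]
Let $({\mathcal P}')^2=g_2{\mathcal P}^2+g_1{\mathcal P}+g_0$ with $g_2\ne0$, and let $\alpha_1\ne0$. Then for every $\alpha_0$ there is an operator
of order $4g+2$ commuting with
$$
 L_4^{\natural}=(\partial_x^2+\alpha_1{\mathcal P}(x)+\alpha_0)^2+\alpha_1g_2\,g(g+1){\mathcal P}(x).
$$
\end{theorem}

\begin{theorem}[Mironov]
Let $\wp$ be a nonconstant solution of $(\wp')^2=4\wp^3+g_2\wp^2+g_1\wp+g_0$, let $\alpha_0$ be arbitrary, and put
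$$
 \alpha_1=\tfrac14-2g(g+1),\quad s_1=\tfrac14g(g+1)(16\alpha_0+5g_2),\quad s_2=-4g(g+2)(g^2-1).
$$
Then there is an operator of order $4g+2$ commuting with
$$
 L_4^{\flat}=(\partial_x^2+\alpha_1\wp(x)+\alpha_0)^2+s_1\wp(x)+s_2\wp^2(x).
$$
\end{theorem}

The cubic in Theorem 2 may have multiple roots. The choices ${\mathcal P}=\cos x$ and $\wp=-a^2/\cosh^2(ax)$ give
the periodic and the rapidly decaying examples of \cite{M2}.

The idea is to write both operators as $L_4=H^2-g(g+1)U$, where $H$ and $U$ do not depend on $g$ and, up to terms of lower weight, obey
the same relations as $\partial_t$ and $t^{-2}$. Commutation with $L_4$ then maps a space of dimension $(g+1)(g+2)$ to a space of
dimension $(g+1)^2$. It is not onto, because $\partial_t^2-g(g+1)t^{-2}$ annihilates both $t^{g+1}$ and $t^{-g}$.
So its kernel is too large to be spanned by $1,L_4,\dots,L_4^g$.

Section 2 reviews earlier work and carries out this count. Section 3 verifies the relations for the two families.
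The Appendix, which the proofs do not use, explains why the pairs have rank two.

\section{Self-adjoint commuting operators (method of counting dimensions)}

The proofs in \cite{M2} have two stages. The first, taken from \cite{M1}, reduces the problem for $(\partial_x^2+V)^2+W$ to finding a solution of
\begin{equation}\label{Q}
 Q^{(5)}+4VQ'''+6V'Q''+2(2z-2W+V'')Q'-2W'Q=0
\end{equation}
which is polynomial in $z$. It rests on the higher rank theory of I.M.~Krichever and S.P.~Novikov \cite{K}, \cite{KN}.
V.S.~Oganesyan \cite{O2} later gave a simpler proof of Mironov's results, in a slightly weaker form, without that theory.
The second stage is to solve (\ref{Q}). In \cite{M2} this leads to a six-term recurrence for Theorem 1 and a seven-term recurrence for Theorem 2.
Theorem 3 below replaces both stages.

Several of our ingredients are known. Weights and leading forms were applied to centralizers by Dixmier \cite{Dix}, and they give necessary
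conditions for commutation in the work of E.~Previato, S.L.~Rueda and M.-A.~Zurro \cite{PRZ}. Relations of the type (\ref{rel}) are those of
the quadratic Jacobi and Racah algebras, see \cite{GLZ}, \cite{GIVZ}. The analogy with the Lam\'e operator is pointed out in \cite{M2}.
Self-adjoint elements of a filtered algebra are counted, for a different commutation problem, by W.R.~Casper and M.T.~Yakimov \cite{CY}.
The invariant space of series in Section 3.2 is in the spirit of the quasi-invariants of O.A.~Chalykh and A.P.~Veselov \cite{CV}.
No result of these papers is needed below.

We consider operators with meromorphic coefficients. The formal adjoint $*$ is the $\C$-linear anti-involution which fixes functions and
sends $\partial_x$ to $-\partial_x$. Let $H=\partial_x^2+V(x)$, let $U$ be a self-adjoint operator of order at most two, and put
$$
 Z=[H,U],\qquad\mbox{so that}\qquad Z^*=-Z.
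$$
Give the letters $H,U,Z$ the {\it weights} $1,2,3$. By {\it monomials} we mean the products
$$
 U^iZ^{\varepsilon}H^j,\qquad i,j\geq0,\quad \varepsilon\in\{0,1\}.
$$
Let $\A_d$ be the span of the monomials of weight $2i+3\varepsilon+j\leq d$.

\begin{theorem}
Suppose that the monomials are linearly independent and
\begin{equation}\label{rel}
 [H,Z]-6U^2\in\A_3,\qquad [U,Z]\in\A_4,\qquad Z^2-4U^3\in\A_5.
\end{equation}
Then $L_4=H^2-g(g+1)U$ commutes with a self-adjoint operator of order $4g+2$.
\end{theorem}

We keep these hypotheses to the end of the section. For $X\in\A_d$ define the {\it symbol} $\sigma_d(X)$ by discarding the monomials of weight
less than $d$ and replacing $H,U,Z$ in the remaining ones by
$$
 \hat H=\partial_t,\qquad \hat U=t^{-2},\qquad \hat Z=-2t^{-3}.
$$

\begin{lemma}
If $X\in\A_a$ and $Y\in\A_b$, then $XY\in\A_{a+b}$ and $\sigma_{a+b}(XY)=\sigma_a(X)\sigma_b(Y)$.
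\end{lemma}

\begin{proof}
It is enough to show that every word of weight $d$ in $H,U,Z$ lies in $\A_d$, and that its symbol is the same word in $\hat H,\hat U,\hat Z$.
We use induction on $d$. The substitutions
\begin{equation}\label{sub}
 HU\to UH+Z,\quad HZ\to ZH+6U^2,\quad ZU\to UZ,\quad Z^2\to4U^3
\end{equation}
turn the word into a combination of monomials of weight $d$: the first two move all letters $H$ to the right end, and then the last two arrange the
other letters. By (\ref{rel}), each substitution changes the operator by a combination of words of smaller weight, which lie in $\A_{d-1}$ by induction.
For $\hat H,\hat U,\hat Z$ the substitutions (\ref{sub}) are exact identities.
\end{proof}

Put $\A_d^{\pm}=\{X\in\A_d:\ X^*=\pm X\}$.

\begin{lemma}
$\dim\A^+_{2g+1}=(g+1)(g+2)$ and $\dim\A^-_{2g+3}=(g+1)^2$.
\end{lemma}

\begin{proof}
The same substitutions give
$$
 (U^iZ^{\varepsilon}H^j)^*=(-1)^{\varepsilon}H^jZ^{\varepsilon}U^i=(-1)^{\varepsilon}U^iZ^{\varepsilon}H^j+\dots,
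$$
where each omitted monomial has smaller weight, or the same weight and a smaller power of $H$. Thus $*$ is an involution of $\A_d$ with
a triangular matrix, whose diagonal entries are $(-1)^{\varepsilon}$. Hence $\dim\A^+_{2g+1}$ is the number of pairs $(i,j)$ with $2i+j\leq2g+1$, and
$\dim\A^-_{2g+3}$ is the number of pairs with $2i+j\leq2g$. These numbers are $2+4+\dots+(2g+2)$ and $1+3+\dots+(2g+1)$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Since $L_4\in\A_2^+$, we have a linear map
\begin{equation}\label{ad}
 \A^+_{2g+1}\longrightarrow\A^-_{2g+3},\qquad X\mapsto[L_4,X].
\end{equation}
The symbol $\hat L=\sigma_2(L_4)=\partial_t^2-g(g+1)t^{-2}$ annihilates $t^{g+1}$ and $t^{-g}$. The symbol $\hat X=\sigma_{2g+1}(X)$
lowers the degree in $t$ by $2g+1$, so it sends $t^{g+1}$ to a multiple of $t^{-g}$. Therefore
$$
 \sigma_{2g+3}([L_4,X])\,t^{g+1}=\hat L\hat Xt^{g+1}-\hat X\hat Lt^{g+1}=0.
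$$
But $U^gZ+ZU^g\in\A^-_{2g+3}$ has the symbol $-4t^{-2g-3}$, which does not annihilate $t^{g+1}$. So (\ref{ad}) is not onto,
and by Lemma 2 its kernel has dimension at least $g+2$.

The kernel contains $1,L_4,\dots,L_4^g$. Choose in it an operator $X=f\partial_x^n+\dots$ of least order outside their span.
We have $n\leq4g+2$, since the order of a monomial is at most twice its weight, and $n$ is even, since $X^*=X$.
From $0=[L_4,X]=4f'\partial_x^{n+3}+\dots$ we see that $f$ is constant. So $n$ is not divisible by four, for otherwise
$X-fL_4^{n/4}$ would have smaller order. Thus $n=4k+2$ with $k\leq g$, and $XL_4^{g-k}$ is the required operator.
\end{proof}

\section{Proofs of Theorems 1 and 2}

\subsection{Theorem 1}

If ${\mathcal P}$ is constant, then $L_4^{\natural}$ commutes with $\partial_x^{4g+2}$. Otherwise put
$$
 V=\alpha_1{\mathcal P}+\alpha_0,\qquad U=-\alpha_1g_2{\mathcal P}.
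$$
Then $L_4^{\natural}=H^2-g(g+1)U$ and $Z=2U'\partial_x+U''$. The monomials have the leading terms
$U^i(2U')^{\varepsilon}\partial_x^{2j+\varepsilon}$, so they are linearly independent. Since $V=\alpha_0-U/g_2$, we have
\begin{equation}\label{pr}
 (U')^2=p(U)=g_2U^2+\dots,\qquad (U')^2V=r(U)=-U^3+\dots
\end{equation}
with polynomials $p,r$, where the dots stand for lower powers of $U$. Differentiating, we get
$$
 U''=g_2U+{\rm const}\in\A_2,\qquad 2U''V+U'V'=\frac{dr}{dU}.
$$
Together with $\partial_x^2=H-V$ and $2U'\partial_x=Z-U''$ this gives
\begin{align*}
 [U,Z]&=-2p(U),\\
 [H,Z]&=4U''\partial_x^2+4U'''\partial_x+U^{(4)}-2U'V'\\
      &=-2\frac{dr}{dU}+4U''H+g_2(2Z-U''),\\
 Z^2&=4(U')^2\partial_x^2+8U'U''\partial_x+2U'U'''+(U'')^2\\
    &=-4r(U)+4p(U)H+4U''Z+2g_2p(U)-3(U'')^2.
\end{align*}
So (\ref{rel}) holds, and Theorem 3 applies. \qed

\subsection{Theorem 2}

Put
$$
 H=\partial_x^2+\tfrac14\wp+\alpha_0,\qquad U=2(H\wp+\wp H)-8\wp^2-(4\alpha_0+\tfrac54g_2)\wp.
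$$
With $N=g(g+1)$ we have $s_2=-4N(N-2)$, hence
$$
 L_4^{\flat}=(H-2N\wp)^2+N(4\alpha_0+\tfrac54g_2)\wp-4N(N-2)\wp^2=H^2-NU.
$$
Since $\wp''=6\wp^2+g_2\wp+\frac12g_1$, the self-adjoint operator $U$ can also be written as
$$
 U=4\wp\,\partial_x^2+4\wp'\partial_x+5\wp^2+\tfrac34g_2\wp+g_1.
$$
The function $\wp+g_2/12$ is a translate of the standard Weierstrass function or of its trigonometric or rational degeneration. After a complex
shift of $x$ we may therefore assume that $\wp$ is even and
$$
 \wp=x^{-2}-\tfrac1{12}g_2+O(x^2).
$$
The differential ring $\C[\wp,\wp']$ has the basis $\wp^i(\wp')^{\varepsilon}$, whose elements have distinct pole orders $2i+3\varepsilon$ at $x=0$.
We have $Z=8\wp'\partial_x^3+\dots$, and so
\begin{equation}\label{lead}
 U^iZ^{\varepsilon}H^j=(4\wp)^i(8\wp')^{\varepsilon}\,\partial_x^{2i+3\varepsilon+2j}+\dots.
\end{equation}
Thus the monomials are linearly independent. The next lemma allows us to read off (\ref{rel}) from leading coefficients.

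\begin{lemma}
Every operator $X=f\partial_x^n+\dots$ in the algebra generated by $H$ and $U$ is a combination of monomials of order at most $n$.
\end{lemma}

\begin{proof}
Modulo $x^{\mu}\C[[x^2]]$ we have
$$
 Hx^{\mu}\equiv\tfrac14(2\mu-1)^2x^{\mu-2},
$$
$$
 Ux^{\mu}\equiv(2\mu-1)(2\mu-5)x^{\mu-4}-\tfrac1{12}g_2(2\mu-1)^2x^{\mu-2}.
$$
Hence $H$ and $U$ preserve the space $x^{1/2}\C[[x^2]]$. So do $X$, multiplication by $x^2$, and the $n$-fold commutator
$$
 [\dots[X,x^2],\dots,x^2]=n!\,(2x)^nf.
$$
Thus $x^nf\in\C[[x^2]]$, that is, $f$ has the parity of $n$ and a pole of order at most $n$. As $f\in\C[\wp,\wp']$, it is a combination of the functions
$\wp^i(\wp')^{\varepsilon}$ for which $n-2i-3\varepsilon$ is even and nonnegative. By (\ref{lead}) we can lower the order of $X$ by
subtracting a combination of monomials of order $n$, and we conclude by induction.
\end{proof}

The weight of a monomial equals its order minus $j$. So the monomials of order at most four lie in $\A_3$, with the single exception of $U^2$, and
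those of order at most six lie in $\A_5$, with the single exception of $U^3$. The operator $[U,Z]$ has order at most four, hence lies in $\A_4$ by Lemma 3.
Next,
\begin{align*}
 [H,Z]-6U^2&=16(\wp''-6\wp^2)\,\partial_x^4+\dots,\\
 Z^2-4U^3&=64((\wp')^2-4\wp^3)\,\partial_x^6+\dots.
\end{align*}
The displayed coefficients are polynomials in $\wp$ of degree at most one and at most two, respectively. By (\ref{lead}), the expansion of the first operator
given by Lemma 3 does not contain $U^2$, and that of the second does not contain $U^3$. So (\ref{rel}) holds, and Theorem 3 applies. \qed

\vspace{0.4cm}

\noindent{\bf Examples:}

\noindent{\bf 1)} Let $g=1$. The operator $[H,Z]-6U^2$ lies in $\A_3^+$, so it equals $b_1(UH+HU)+b_0U$ plus a polynomial in $H$.
For $X=H^3-\frac32(UH+HU)$ we find
$$
 [L_4,X]=\tfrac12\big[H,[H,Z]-6U^2\big]=\tfrac12b_1(ZH+HZ)+\tfrac12b_0Z.
$$
Since $[L_4,U]=ZH+HZ$ and $[L_4,H]=2Z$, in both families $L_4$ commutes with
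$$
 L_6=H^3-\tfrac32(UH+HU)-\tfrac12b_1U-\tfrac14b_0H.
$$
For ${\mathcal P}=\cos x$ we have $b_1=-2$, $b_0=4\alpha_0-1$, in agreement with Example 1 of \cite{M2}.

\noindent{\bf 2)} The verification of (\ref{rel}) in Section 3.1 uses only (\ref{pr}), where $g_2$ may also vanish.
Taking $U=-\alpha_3x$ and $U=-4\alpha_4x^2$ with $\alpha_3,\alpha_4\ne0$, we see that each of the operators
$$
 (\partial_x^2+\alpha_3x^3+\alpha_2x^2+\alpha_1x+\alpha_0)^2+g(g+1)\alpha_3x,
$$
$$
 (\partial_x^2+\alpha_4x^4+\alpha_2x^2+\alpha_0)^2+4g(g+1)\alpha_4x^2
$$
commutes with an operator of order $4g+2$. These facts are due to Mironov \cite{M1} and Oganesyan \cite{O1}, respectively.

\section{Appendix. Spectral curve and rank of the pair}

For completeness we add a standard argument (compare \cite{BC}, \cite{PRZ}).

\begin{lemma}
The commuting operator $L_{4g+2}$ in Theorems 1--3 can be chosen so that $L_{4g+2}^2=F_g(L_4)$ for a monic polynomial $F_g$ of degree $2g+1$.
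The pair then has rank two: if $w^2=F_g(z)\ne0$, the solutions of $L_4\psi=z\psi$, $L_{4g+2}\psi=w\psi$ form a two-dimensional space.
\end{lemma}

\begin{proof}
Self-adjoint operators commuting with $L_4$ have even order and constant leading coefficient. Take among them a monic operator $M$ of order $4k+2$ with
$k$ minimal. We have proved that $k\leq g$. Removing the leading terms of $M^2$ one by one with the operators $L_4^i$ and $L_4^iM$, we obtain
$$
 M^2=a(L_4)+2b(L_4)M,
$$
where $a$ is monic of degree $2k+1$ and $\deg b\leq k$. Put $L_{4g+2}=(M-b(L_4))L_4^{g-k}$ and $F_g(z)=(a(z)+b(z)^2)z^{2g-2k}$.

Near a regular point $x_0$ the space $\ker(L_4-z)$ has a basis with $\psi_i^{(j)}(x_0)=\delta_{ij}$, $0\leq i,j\leq3$.
All derivatives of $\psi_i$ at $x_0$ are polynomials in $z$, and hence so is the trace $T(z)$ of $L_{4g+2}$ on this space.
For $w\ne0$ this action is diagonalizable with eigenvalues $\pm w$, so $T(z)^2/F_g(z)$ takes only the values $0,4,16$. This rational function is therefore
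constant, and it is zero because $\deg F_g$ is odd. Thus each of the eigenvalues $\pm w$ occurs twice.
\end{proof}

Our argument does not give the recursive formulas for $F_g$ that accompany the theorems in \cite{M2}. As in \cite{M2}, it is not claimed
that the curve $w^2=F_g(z)$ is nonsingular or that the order $4g+2$ is minimal. For instance, if $g=1$ and $s_1=0$, then $L_4^{\flat}$ is the square
of a second order operator.

\begin{thebibliography}{99}

\bibitem{Dix} J. Dixmier, Sur les alg\`ebres de Weyl, Bull. Soc. Math. France 96 (1968), 209--242.

\bibitem{M1} A.E. Mironov, Self-adjoint commuting ordinary differential operators, Invent. Math. 197 (2014), 417--431; arXiv:1107.3356.

\bibitem{M2} A.E. Mironov, Periodic and rapid decay rank two self-adjoint commuting differential operators,
Amer. Math. Soc. Transl. Ser. 2, vol. 234 (2014); arXiv:1302.5735.

\bibitem{K} I.M. Krichever, Commutative rings of ordinary linear differential operators, Funct. Anal. Appl. 12:3 (1978), 175--185.

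\bibitem{KN} I.M. Krichever, S.P. Novikov, Holomorphic bundles over algebraic curves and nonlinear equations,
Russian Math. Surveys 35:6 (1980), 53--79.

\bibitem{O2} V.S. Oganesyan, Alternative proof of Mironov's results on commuting self-adjoint operators of rank 2,
Sibirsk. Mat. Zh. 59:1 (2018), 130--135.

\bibitem{PRZ} E. Previato, S.L. Rueda, M.-A. Zurro, Commuting ordinary differential operators and the Dixmier test,
SIGMA 15 (2019), 101; arXiv:1902.01361.

\bibitem{GLZ} Ya.I. Granovskii, I.M. Lutzenko, A.S. Zhedanov, Mutual integrability, quadratic algebras, and dynamical symmetry,
Ann. Physics 217 (1992), 1--20.

\bibitem{GIVZ} V.X. Genest, M.E.H. Ismail, L. Vinet, A. Zhedanov, Tridiagonalization of the hypergeometric operator and the Racah--Wilson algebra,
Proc. Amer. Math. Soc. 144 (2016), 4441--4454.

\bibitem{CY} W.R. Casper, M.T. Yakimov, Integral operators, bispectrality and growth of Fourier algebras,
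J. Reine Angew. Math. 766 (2020), 151--194.

\bibitem{CV} O.A. Chalykh, A.P. Veselov, Commutative rings of partial differential operators and Lie algebras,
Comm. Math. Phys. 126 (1990), 597--611.

\bibitem{O1} V.S. Oganesyan, Commuting differential operators of rank 2 with polynomial coefficients,
Funct. Anal. Appl. 50:1 (2016); arXiv:1409.4058.

\bibitem{BC} J.L. Burchnall, T.W. Chaundy, Commutative ordinary differential operators, Proc. London Math. Soc. (2) 21 (1923), 420--440.

\end{thebibliography}

\end{document}
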